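\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Q{\mathbb Q}

\begin{document}

\title{Surface subgroups from counting triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calegari proved that a word-hyperbolic graph of free groups with cyclic edge groups has a closed hyperbolic surface subgroup if its second rational homology is nonzero, and that its Gromov--Thurston norm ball is a finite-sided rational polyhedron. We give a short, self-contained proof of both statements, by showing that the norm counts triangles in the cycles of one finite $2$-complex.
\end{abstract}

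\maketitle

\section{Introduction}

Does every one-ended word-hyperbolic group contain the fundamental group of a closed hyperbolic surface? The question is Gromov's; see \cite{Bestvina}. Calegari \cite{Cal_homology} found such a subgroup whenever the group $G$ is a graph of free groups with cyclic edge groups and $H_2(G;\Q)\neq0$. He also showed that the Gromov--Thurston norm on $H_2(G;\R)$ has a rational polyhedral unit ball. Wilton \cite{Wilton} later answered the question for all one-ended hyperbolic groups with such a splitting, by a longer argument which does not concern the norm.

Calegari's strategy is to find a surface that realizes the norm, since such a surface must be $\pi_1$-injective. He first finds an extremal surface in each vertex group, using the rationality theorem for stable commutator length \cite{Cal_rational}. A further lemma from \cite{Cal_rational} makes all the boundary curves wrap positively. The surfaces are then covered and glued one edge at a time, with a separate argument for annuli, and injectivity comes from Scott's theorem that surface groups are LERF \cite{Scott}. The rationality theorem has since been given simpler proofs by Brady--Clay--Forester \cite{BCF}, Walker \cite{Walker} and Calegari--Walker \cite{CW}. One of these, followed by the remaining steps of \cite{Cal_homology}, is the shortest route to the full theorem that we know of in the literature.

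Here we work with the whole group at once. We write down a finite $2$-complex $K$, made of annuli, rectangles and triangles, with a map $\pi$ to a $K(G,1)$. We then prove that
\[
\|A\|=\min\{\text{number of triangles in } z \;:\; z \text{ a real $2$-cycle in } K,\ \pi_*z=A\}.
\]
The norm ball is therefore a linear image of a polyhedron, and a minimizing cycle yields a surface subgroup. The triangles and rectangles are those of \cite{Walker,CW}. The savings are as follows.
\begin{enumerate}
\item The lower bound is one Euler characteristic count in the given closed surface. We do not need stable commutator length, relative extremal surfaces, or a reduction to fatgraphs by compression.
\item Arbitrary signed cycles are allowed, and boundary curves may wrap in either direction or not at all. So no positivity lemma is needed.
\item We measure a boundary curve by its divisibility in $G$, rather than by its degree over an edge group. A single finite cover then prepares every edge for gluing. This removes the induction over edges and the discussion of Baumslag--Solitar subgroups.
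\item Residual finiteness of surface groups takes the place of LERF.
\end{enumerate}
No result of \cite{Cal_homology} or \cite{Cal_rational}, and no other form of the rationality theorem, is assumed.

\section{The Gromov--Thurston norm}

\subsection{Surfaces and homology}

All surfaces are compact and oriented, and may be disconnected. We write $\chi^-(S)$ for the sum of $\min(0,\chi)$ over the components of $S$. Let $X$ be a finite $K(G,1)$ complex. In particular, $G$ is torsion-free.

\begin{definition}
For $A\in H_2(X;\Q)$, put
\[
\|A\|=\inf \frac{-2\chi^-(S)}{n},
\]
where $n$ ranges over positive integers and $f:S\to X$ over maps of closed surfaces with $f_*[S]=nA$. A map attaining the infimum is {\em extremal} for $A$. The {\em Gromov--Thurston norm} is the continuous extension of $\|\cdot\|$ to $H_2(X;\R)=H_2(G;\R)$.
\end{definition}

This is the same as Gromov's $L^1$ seminorm; see \cite[Corollary 6.18]{Gabai}.

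\subsection{Extremal surfaces}

\begin{lemma}\label{injective}
An extremal map $f:S\to X$ is $\pi_1$-injective on every component $\Sigma$ of genus at least $2$.
\end{lemma}

\begin{proof}
Give $\Sigma$ a hyperbolic metric, and suppose that $\alpha\neq1$ in $\pi_1\Sigma$ is killed by $f$. Since $G$ is torsion-free, we may pass to a root and assume that $\alpha$ generates the stabilizer of its axis $\ell$. By discreteness, the elements $g$ for which $g\ell$ crosses $\ell$ form finitely many double cosets $\langle\alpha\rangle g_i\langle\alpha\rangle$. No $g_i$ commutes with $\alpha$. Surface groups are residually finite \cite{Hempel}, so there is a finite quotient in which no $g_i$ commutes with $\alpha$. The preimage of the centralizer of $\alpha$ in this quotient contains $\alpha$ and misses all the double cosets. It defines a finite cover $\Sigma'$, of degree $k$ say, in which $\ell$ projects to a simple closed geodesic representing $\alpha$.

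Replace $\Sigma$ by $\Sigma'$, and every other component of $S$ by $k$ copies of itself. The result is still extremal. Compressing it along the simple geodesic preserves the homology class and lowers $-\chi^-$ by $2$, a contradiction.
\end{proof}

\section{Surface subgroups}

\subsection{Graphs of free groups}

From now on $G$ is the fundamental group of a finite graph of groups with finitely generated free vertex groups and cyclic edge groups.

Take a rose for each vertex group, and join two roses by an edge for each trivial edge group. Call the resulting graph $\Gamma$; it need not be connected. For each infinite cyclic edge group take an annulus $U_e=S^1\times[0,1]$. Let $U$ be the disjoint union of these annuli, and let $L=\partial U$. The edge inclusions, written as cyclically reduced words, give an immersion
\[
w:L\to\Gamma .
\]
Subdivide $L$ so that $w$ takes edges to edges. We may assume that $\{1\}\times[0,1]\subset U_e$ joins two vertices. This arc makes $U_e$ into a single $2$-cell. The complex $X=\Gamma\cup_w U$ is a finite $K(G,1)$ by \cite[Theorem 1B.11]{Hatcher}.

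\begin{definition}
The complex $K$ is obtained from $U$ by attaching the following cells.
\begin{enumerate}
\item A {\em chord} $[p,q]$ joins each pair of distinct vertices of $L$ with the same image in $\Gamma$.
\item A {\em triangle} $[p,q,s]$ spans the chords of each triple of distinct vertices of $L$ with the same image in $\Gamma$.
\item A {\em rectangle} is attached for each pair of distinct edges of $L$ with the same image in $\Gamma$. Its sides are the two edges and the two chords joining corresponding endpoints. (Corresponding endpoints are distinct because $w$ is an immersion.)
\end{enumerate}
Collapsing chords and triangles to vertices of $\Gamma$, and rectangles to edges of $\Gamma$, extends the map $U\to X$ to a map $\pi:K\to X$. For a cellular $2$-chain $z$ in $K$, let $\tau(z)$ be the sum of the absolute values of the coefficients of the triangles in $z$.
\end{definition}

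Both $K$ and $X$ are $2$-dimensional, so we identify second homology with cellular $2$-cycles. The map $\pi_*$ just forgets the triangles and rectangles.

Write $a_-$ and $a_+$ for the initial and terminal vertices of an oriented edge $a$. If $a,b$ are oriented edges of $L$ with mutually inverse images in $\Gamma$, let $R(a,b)$ be their rectangle, oriented compatibly with $a$ and $b$. Then
\begin{equation}\label{boundaries}
\begin{aligned}
\partial R(a,b)&=a+b-[a_-,b_+]-[b_-,a_+],\\
\partial[p,q,s]&=[p,q]+[q,s]+[s,p].
\end{aligned}
\end{equation}
We read $R(a,a^{-1})$, and any chord or triangle with a repeated vertex, as the zero chain. The formulas \eqref{boundaries} remain true in these cases.

\begin{lemma}\label{cut}
For every map $f:S\to X$ of a closed surface there is an integral $2$-cycle $z$ in $K$ with $\pi_*z=f_*[S]$ and $\tau(z)\le-2\chi^-(S)$.
\end{lemma}

\begin{proof}
Make $f$ transverse to the cores of the annuli. After a homotopy, $S$ is the union of a subsurface $T$ mapping to $\Gamma$ and disjoint collars $S^1\times[0,1]$. Each collar maps to some $U_e$ by $\phi\times\mathrm{id}$, where $\phi$ is either a covering or the constant map to $1\in S^1$. Let $B\subset\partial T$ be the boundary of the collars of the first kind, oriented as part of $\partial T$. It covers a union of components of $L$, from which it inherits edges and vertices. If $f_*[S]=\sum n_eU_e$, then $B$ maps to the $1$-cycle $-\sum n_e\partial U_e$.

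Next make $f|T$ transverse to the midpoints of the edges of $\Gamma$, keeping it fixed on $\partial T$. The preimage of the midpoints consists of circles, which we ignore, and $r$ disjoint arcs, which pair up the $2r$ edges of $B$. Since $T$ is oriented, paired edges have mutually inverse images in $\Gamma$.

Let $Y\subset S$ be a regular neighborhood of the union of the arcs and the collars of the first kind. Then $\chi(Y)=-r$. Let $m$ be the number of circles in $\partial Y$. Each of these circles runs alternately beside $B$, passing one vertex, and beside an arc. If $a$ is paired with $b$, the vertex passed after $a_-$ is $b_+$, and these two have the same image in $\Gamma$. No circle passes only one vertex, for then $a_-=b_+$, and $B\to\Gamma$ would backtrack there. So the circles pass $k_1,\dots,k_m\geq 2$ vertices, where $\sum k_j=2r$.

Now form a chain $y$ in $K$, using the same names for the edges and vertices of $B$ and for their images in $L$. For each arc, pairing $a$ with $b$, take $R(a,b)$. For each circle of $\partial Y$, passing $p_1,\dots,p_k$ in this order, take
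\[
\sum_{i=2}^{k-1}[p_1,p_i,p_{i+1}],
\]
whose boundary is $[p_1,p_2]+\dots+[p_k,p_1]$. Let $y$ be the sum of all these chains. By \eqref{boundaries} the chords cancel in $\partial y$, leaving the image of $B$. Thus $z=y+\sum n_eU_e$ is a cycle with $\pi_*z=f_*[S]$, and
\[
\tau(z)\le\sum_j(k_j-2)=2(r-m).
\]

Finally, let $S_0$ be the union of the components of $S$ that meet $Y$. The closure of $S_0-Y$ has at most $m$ components. Each has nonempty boundary, and hence Euler characteristic at most $1$. Therefore $\chi^-(S)\le\chi(S_0)\le m-r$.
\end{proof}

\subsection{Hyperbolic groups}

Assume from now on that $G$ is word-hyperbolic. An element of infinite order in such a group generates a finite index subgroup of its centralizer \cite[III.$\Gamma$.3.10]{BH}. As $G$ is torsion-free, the centralizer $Z(g)$ of every $g\ne1$ is infinite cyclic. This is all we shall use.

\begin{definition}
The {\em weight} of $g\neq1$ is the index $d(g)=[Z(g):\langle g\rangle]$. We put $d(1)=0$.
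\end{definition}

For $g\neq 1$ and $k\neq0$, the cyclic group $Z(g^k)$ contains $g$ and therefore equals $Z(g)$. Hence
\begin{equation}\label{weight}
d(g^k)=|k|\,d(g)\qquad\text{for all } g\in G,\ k\in\Z .
\end{equation}
Weight is also invariant under conjugation, so an unoriented loop in $X$ has a well-defined weight.

\begin{lemma}\label{cover}
Let $T\to X$ be a map of a surface whose components all have nonempty boundary and $\chi\le0$. Then for some $N>0$ there is a $4N$-sheeted cover of $T$ in which every boundary circle has weight $0$ or $N$.
\end{lemma}

\begin{proof}
We first find a $4$-sheeted cover $T_1$ whose boundary circles come in pairs, with partners having equal weight and lying in the same component. The two ends of an annulus have equal weight, so for an annulus we take four copies. Any other component has free fundamental group of rank at least $2$, and so has a connected regular cover with group $(\Z/2)^2$. This group is not cyclic, so each boundary circle has two or four preimages, all of the same weight.

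Let $N>0$ be a common multiple of the nonzero weights on $\partial T_1$. Join each pair of partners by an oriented proper arc, taken with multiplicity equal to their common weight. Intersection with this sum of arcs defines a homomorphism $H_1(T_1)\to\Z/N$ that takes the value $\pm d$ on each boundary circle of weight $d$. In the associated $N$-sheeted cover, which may be disconnected, each preimage of a circle of weight $d>0$ covers it with degree $N/d$. By \eqref{weight} that preimage has weight $N$. Preimages of circles of weight $0$ have weight $0$.
\end{proof}

\subsection{Construction of surface subgroups}

The covering lemma gives a converse to Lemma~\ref{cut}.

\begin{lemma}\label{glue}
For every integral $2$-cycle $z$ in $K$ there are an integer $n>0$ and a map $f:S\to X$ of a closed surface with $f_*[S]=n\,\pi_*z$ and $-2\chi^-(S)\le n\,\tau(z)$.
\end{lemma}

\begin{proof}
Take disjoint copies of the triangles and rectangles of $z$, with multiplicities and orientations given by their coefficients. Blow up each corner of each triangle to a side mapping to that vertex, so that the triangle becomes a hexagon. The sides mapping to chords are now pairwise disjoint. Since the chords cancel in $\partial z$, these sides can be glued in pairs, respecting orientations. We obtain a surface $T$ and a map $(T,\partial T)\to(K,L)$ which represents the image of $z$ in $H_2(K,U)$.

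The surface $T$ deformation retracts to a graph with a trivalent vertex for each triangle and a bivalent vertex for each rectangle. So $-2\chi(T)=\tau(z)$, and every component has nonempty boundary and $\chi\le0$. Let $T'$ be the cover given by Lemma~\ref{cover}, and put $n=4N$.

Fix an annulus $U_e$, and let $d_e>0$ be the weight of its core. By \eqref{weight}, each circle of $\partial T'$ mapping to $U_e$ has winding number $0$ or $\pm N/d_e$ there. These winding numbers sum to zero: the class of $T'$ in $H_2(K,U)$ comes from the absolute cycle $nz$, so its boundary vanishes in $H_1(U)$. Cap off the circles of winding number $0$ with disks mapping into $U_e$. Join the others in pairs of opposite sign by annuli mapping into $U_e$.

Doing this for every $e$ produces a closed surface $S\to K$. Its class has the same image as $nz$ in $H_2(K,U)$, and so equals $nz$ because $H_2(U)=0$. Let $f$ be the composition with $\pi$. Attaching disks and annuli along boundary circles does not lower Euler characteristic, and all components of $T'$ have $\chi\le0$. Hence
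\[
-2\chi^-(S)\le-2\chi(T')=n\,\tau(z).\qedhere
\]
\end{proof}

The last two assertions below are the main theorem of \cite{Cal_homology}.

\begin{theorem}\label{main}
Let $G$ be a word-hyperbolic group which is the fundamental group of a finite graph of finitely generated free groups with cyclic edge groups. Then
\begin{equation}\label{formula}
\|A\|=\min\{\tau(z)\;:\;z\in H_2(K;\R),\ \pi_*z=A\}
\end{equation}
for all $A\in H_2(G;\R)$, and every rational class has an extremal surface. The unit ball of the Gromov--Thurston norm is a compact, finite-sided rational polyhedron. If $H_2(G;\Q)\neq0$, then $G$ contains the fundamental group of a closed orientable hyperbolic surface.
\end{theorem}

\begin{proof}
Every integral class in $H_2(X)$ is represented by a closed surface, so $\pi_*$ is surjective by Lemma~\ref{cut}. Let $\nu(A)$ be the infimum of $\tau$ on $\pi_*^{-1}(A)$. This is a seminorm on $H_2(X;\R)$.

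We use two standard facts about polyhedra \cite{Schrijver}. A feasible linear program that is bounded below attains its minimum, and does so at a rational point if its data are rational. Also, the image of a rational polyhedron under a rational linear map is a rational polyhedron.

The condition $\tau(z)\le t$ is the finite system of inequalities $\sum_\Delta\pm z_\Delta\le t$, where the $z_\Delta$ are the coefficients of the triangles. So the infimum $\nu(A)$ is attained, and it is attained at a rational cycle if $A$ is rational. It follows that the unit ball of $\nu$ is the image under $\pi_*$ of $\{z\in H_2(K;\R):\tau(z)\le1\}$. Thus it is a finite-sided rational polyhedron.

Let $A$ be rational. Lemma~\ref{cut} gives $\nu(A)\le\|A\|$. Lemma~\ref{glue}, applied to an integral multiple of a rational minimizing cycle, gives a surface with $f_*[S]=nA$ and $-2\chi^-(S)/n\le\nu(A)$. Hence this surface is extremal and $\|A\|=\nu(A)$. By continuity, \eqref{formula} holds for all real $A$.

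Now let $A$ be rational and nonzero, with extremal surface $S$. Abelian subgroups of $G$ are cyclic and $X$ is aspherical. So a map from a sphere or torus to $X$ factors, up to homotopy, through a circle, and is null-homologous. Therefore $S$ has a component of genus at least $2$. By Lemma~\ref{injective}, the fundamental group of this component embeds in $G$.

The same component shows that $\|A\|>0$. By \eqref{formula}, the classes of norm zero are the images of the cycles without triangles, and so form a rational subspace. We have just seen that this subspace has no nonzero rational point. It is therefore zero, and the unit ball is compact.
\end{proof}

\begin{remark}
The smallest interesting case is the amalgam of two free groups of rank $2$ along the commutators of their bases. Each circle of $L$ has four edges. These pair up along two rectangles, whose chords form a quadrilateral that is filled by two triangles. Together with the annulus this gives a cycle with $\tau=4$, which is the norm of the fundamental class of a surface of genus $2$.
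\end{remark}

\begin{remark}
If the attaching words have total length $l$, then $K$ has at most $\binom l3$ triangles and $\binom l2$ rectangles. So \eqref{formula} is a linear program with polynomially many variables and equations, as in Walker's algorithm for stable commutator length \cite{Walker}.
\end{remark}

\section{Acknowledgment}

Several ideas above are borrowed. The use of extremal surfaces, the compression in Lemma~\ref{injective}, and the cyclic cover with values $\pm d$ on paired boundary circles in Lemma~\ref{cover} come from Calegari \cite{Cal_homology}. Computing such norms by linear programming is due to him as well \cite{Cal_rational}. Pairing letters along transverse arcs goes back to Culler \cite{Culler}, and the Euler characteristic count in Lemma~\ref{cut} adapts the one for surfaces with boundary in \cite{BCF}. Building surfaces from triangles and rectangles, with only the triangles contributing to Euler characteristic, is due to Walker \cite{Walker} and Calegari--Walker \cite{CW}. The latter paper also lets boundary curves run in both directions, and treats the norm for doubles of free groups. Separating a centralizer by residual finiteness is a standard device; compare Long \cite{Long}.

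\end{document}
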